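# A short proof of the Cassaigne–Frid–Petrov theorem on the arithmetical complexity of Toeplitz words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassaigne, Frid and Petrov constructed Toeplitz words on $d$ letters whose arithmetical complexity is asymptotic to $Cn^{\alpha+1}$, where $\prod_{q\in Q}(1-q^{-\alpha})=(d-1)/d$. We give a short, self-contained proof for the same words, including the value of $C$. Two direct counts give a recurrence with positive coefficients, and a maximum principle gives the limit. The proof uses no special factors, inclusion–exclusion, complex variables or Tauberian theorems.

## 1. Introduction

An *arithmetical factor* of an infinite word $w=w(1)w(2)\cdots$ is a word $w(k+r)w(k+2r)\cdots w(k+nr)$ with $r\ge1$ and $k+r\ge1$. The *arithmetical complexity* $a_w(n)$, introduced in [1], is the number of such words of length $n$.

Fix an alphabet $\Sigma=\{0,\dots,d-1\}$ with $d\ge2$, and a finite set $Q$ of at least two primes. Let $\alpha$ be the unique positive solution of
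$$\prod_{q\in Q}(1-q^{-\alpha})=\frac{d-1}{d}.$$
Take any sequence $(c_i,q_i)_{i\ge1}$ in $\Sigma\times Q$ in which every finite sequence of such pairs occurs as a block of consecutive terms. Put $M_0=1$ and $M_i=q_1\cdots q_i$, and define
$$w(k)=c_i\qquad\text{if } M_{i-1}\mid k \text{ and } M_i\nmid k .$$
This is the word constructed in [2, §3]. Put $\delta=0$ if $2\in Q$, and $\delta=1$ otherwise.

**Theorem** (Cassaigne–Frid–Petrov [2]). *As $n\to\infty$,*
$$\frac{a_w(n)}{n^{\alpha+1}}\longrightarrow C=\frac{d-1+\delta d\,(2^{-\alpha}-3^{-\alpha})}{\alpha(\alpha+1)\sum_{q\in Q}\frac{\log q}{q^\alpha-1}}>0 .$$

This is Theorem 1 of [2], with the constant found in §8 there. We use the numbering of the arXiv version, whose hypothesis "$k\le2$" on $k=|Q|$ is a misprint for $k\ge2$.

### Previous work

The case of a single prime was treated by Frid [6]. In that case the ratio has no limit, as noted in [2].

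For $|Q|\ge2$, the only proof I know is the original one. It has four stages.

1. It identifies the language of arithmetical factors, referring for the proof to analogous arguments in [6].
2. It classifies the left special words of this language. Inclusion–exclusion then gives a recurrence for $a_w(n+1)-a_w(n)$ with coefficients of both signs.
3. It proves monotonicity and an upper bound for suitable solutions of this recurrence, by two inductions on systems of inequalities.
4. It excludes non-real roots of the equation for $\alpha$ on a vertical line and applies the Wiener–Pitt Tauberian theorem.

General limit theorems for similar recurrences were proved by Erdős, Hildebrand, Odlyzko, Pudaite and Reznick [4] using renewal theory, and by Garet [7] using a Tauberian theorem. They assume nonnegative coefficients, so they do not apply as stated to the recurrence of [2].

### What is new

We count the words themselves, sorting them by *the smallest residue class containing the positions of their nonzero letters*. This class is unique, so no inclusion–exclusion is needed, and the recurrence has positive coefficients (Lemma 2).

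This removes most of the remaining work. Monotonicity is immediate from the definition of the quantity counted, and the upper bound takes two lines. The limit follows by adapting the elementary argument of Erdős, Feller and Pollard [3], which we do in full. We also prove the description of the language (Lemma 1).

Apart from basic arithmetic and real analysis, we use only that the positive multiples of an irrational number are dense modulo 1. The proof also gives an exact formula for $a_w(n)$, and it covers the set of all primes (§5).

## 2. The arithmetical factors of $w$

Let $S$ be the set of positive integers all of whose prime factors lie in $Q$, and let $S'=S\setminus\{1\}$. A *class* is a set $k+m\mathbb Z$ with $k\in\mathbb Z$ and $m\in S$. It is *proper* if $m>1$. Write $[n]=\{1,\dots,n\}$. We use four elementary facts.

* **(C1)** The preimage of a class of modulus $m$ under $j\mapsto k+rj$ is empty or is a class, of modulus $m/\gcd(m,r)$.
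* **(C2)** If $R=k+m\mathbb Z$ is a class, the bijection $j\mapsto k+mj$ from $\mathbb Z$ to $R$ matches the proper classes with the classes strictly contained in $R$.
* **(C3)** Every class contains a class disjoint from $[n]$, since it splits into more than $n$ classes.
* **(C4)** Every set of at least two integers lies in a smallest class. Its modulus is the largest element of $S$ dividing all differences of the set.

We view a word $u$ of length $n$ as a function on $[n]$. "Constant on $P$" means constant on $P\cap[n]$, and $u|_P$ is the word read along $P\cap[n]$. Call $u$ *layered* if there is a chain of classes
$$\mathbb Z=P_0\supseteq P_1\supseteq\dots\supseteq P_t,\qquad P_t\cap[n]=\varnothing,$$
such that $u$ is constant on each *layer* $P_{i-1}\setminus P_i$.

**Lemma 1.** *The arithmetical factors of $w$ are exactly the layered words.*

*Proof.* Suppose $u(j)=w(k+rj)$ for $j\in[n]$. Put $P_i=\{j\in\mathbb Z: M_i\mid k+rj\}$, so that $u=c_i$ on $P_{i-1}\setminus P_i$. Let $t$ be the first index with $P_t\cap[n]=\varnothing$. By (C1), the sets $P_0,\dots,P_t$ are classes, except that $P_t$ may be empty. In that case use (C3) to replace it by a subclass of $P_{t-1}$ disjoint from $[n]$. Thus $u$ is layered.

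Conversely, let $u$ be layered, and let $N_i$ be the modulus of $P_i$. After deleting repeated classes and inserting intermediate ones, we may assume that every ratio $N_i/N_{i-1}$ lies in $Q$. Let $b_i$ be the value of $u$ on the $i$-th layer, chosen arbitrarily if that layer misses $[n]$. By the choice of $(c_i,q_i)$, there is an $s\ge0$ with
$$(c_{s+i},q_{s+i})=(b_i,\;N_i/N_{i-1})\qquad(1\le i\le t).$$
Choose $k\in P_t$ with $k\le0$, so that $P_i=k+N_i\mathbb Z$ for all $i$. If $j\in[n]$ lies in the $i$-th layer, then $M_s(j-k)$ is divisible by $M_{s+i-1}$ but not by $M_{s+i}$. Hence $u(j)=b_i=w(M_s(j-k))$, and $u$ is an arithmetical factor of $w$. ∎

Let $F$ be this set of words, $F_n$ its words of length $n$, and $a(n)=|F_n|=a_w(n)$. By Lemma 1, $F$ is invariant under permutations of $\Sigma$. By (C3), it contains all constant words. Moreover,
$$\text{if $u$ is constant outside a class $R$, then}\quad u\in F\iff u|_R\in F. \tag{1}$$
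For "$\Rightarrow$", an arithmetical factor of an arithmetical factor is again one. For "$\Leftarrow$", carry a chain for $u|_R$ into $R$ by (C2), and put $\mathbb Z$ in front of it.

## 3. Counting

Call a letter $c$ a *background* of $u$ if $u=c$ outside some proper class. Every word of $F$ has a background, because it is layered. A word with at most one letter different from $c$ has background $c$. Define
$$g(n)=\#\{u\in F_n:\ 0\text{ is not a background of }u\}.$$
Then $g(0)=g(1)=0$. Also, **$g$ is nondecreasing**: every word of $F_n$ is a prefix of a word of $F_{n+1}$, and a background of a word is a background of its prefixes. Extend $g$ to $[0,\infty)$ by linear interpolation. (This is a standard way to remove rounding from recurrences; compare [8].)

**Lemma 2.** *For all integers $n\ge0$,*
$$d\,\bigl(a(n)-g(n)\bigr)=a(n)+e(n), \tag{2}$$
$$a(n)-g(n)=1+(d-1)n+\sum_{m\in S'}m\,g(n/m), \tag{3}$$
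*where $e(0)=d-1$, $e(1)=e(2)=d(d-1)$, and $e(n)=(1-\delta)\,d(d-1)$ for $n\ge3$.*

*Proof of (2).* By symmetry, the left side counts the pairs $(u,c)$ where $u\in F_n$ and $c$ is a background of $u$. For $n\le1$ every letter is a background of every word, which gives (2).

Let $n\ge2$. A proper class contains no two consecutive integers, so a background occupies at least one of any two consecutive positions. Hence a word with more than one background is one of the $d(d-1)$ alternating words $bcbc\cdots$ with $b\ne c$, and its backgrounds are exactly $b$ and $c$.

If $n=2$ or $2\in Q$, each alternating word does have both backgrounds, and it lies in $F$ by (1). Otherwise no proper class contains both $1$ and $3$, so $c$ is not a background of $bcb\cdots$. This proves (2).

*Proof of (3).* The left side counts the words $u\in F_n$ with background $0$. Let $D$ be the set of positions of the nonzero letters of $u$. All $1+(d-1)n$ words with $|D|\le1$ are counted: apply (1) to a class that contains $D$ and has modulus greater than $n$.

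If $|D|\ge2$, let $R$ be the smallest class containing $D$, given by (C4). It is proper, and $v=u|_R$ lies in $F$ by (1). By (C2), the minimality of $R$ says exactly that $0$ is not a background of $v$.

Conversely, take a proper class $R$ and a word $v\in F$ of length $|R\cap[n]|$ of which $0$ is not a background. Then $v$ has at least two nonzero letters. Write $v$ on $R\cap[n]$ and $0$ on the rest of $[n]$. The resulting word lies in $F$ by (1) and has background $0$. By (C2), the smallest class containing its nonzero positions is $R$.

So $u\mapsto(R,v)$ is a bijection, and the number of words with $|D|\ge2$ is
$$\sum_{R\text{ proper}}g(|R\cap[n]|).$$
Fix $m\in S'$ and write $n=\ell m+r$ with $0\le r<m$. Of the $m$ classes of modulus $m$, exactly $r$ meet $[n]$ in $\ell+1$ points, and the others meet it in $\ell$ points. Together they contribute $r\,g(\ell+1)+(m-r)\,g(\ell)=m\,g(n/m)$. ∎

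Equation (2) says that $g(n)=(d-1)(a(n)-g(n))-e(n)$. Substituting (3) gives, for integers $x\ge0$,
$$g(x)=z(x)+(d-1)\sum_{m\in S'}m\,g(x/m), \tag{4}$$
where, with $t_+=\max(t,0)$,
$$z(x)=(d-1)^2(x-1)_++\delta\, d(d-1)\bigl[(x-2)_+-(x-3)_+\bigr].$$
Only the terms with $m<x$ in (4) can be nonzero. Both sides of (4) are affine between consecutive integers, so (4) holds for all real $x\ge0$.

## 4. The limit

Put
$$\beta=\alpha+1,\qquad f(x)=\frac{g(x)}{x^{\beta}},\qquad \rho(x)=\frac{z(x)}{x^{\beta}},\qquad \pi_m=\frac{d-1}{m^{\alpha}}.$$
The functions $f$ and $\rho$ are continuous and nonnegative, and they vanish on $(0,1]$. Also $\rho(x)\le d^2x^{-\alpha}$.

For every $s>0$ we have the Euler product $\sum_{m\in S}m^{-s}=\prod_{q\in Q}(1-q^{-s})^{-1}$. At $s=\alpha$ its value is $d/(d-1)$. Therefore (4) becomes
$$f(x)=\rho(x)+\sum_{m\in S'}\pi_m f(x/m),\qquad\text{with}\quad \sum_{m\in S'}\pi_m=1. \tag{5}$$
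The numbers
$$A=\int_1^\infty\rho(x)\,\frac{dx}{x},\qquad \mu=\sum_{m\in S'}\pi_m\log m$$
are positive and finite.

**Lemma 3.** *$f(x)\to A/\mu$ as $x\to\infty$.*

Equation (5) is a renewal equation in the variable $\log x$ (see [5, Ch. XI]), but we need no theorem about such equations. Steps 2 and 3 below follow the idea of [3].

*Proof.* **Step 1: $f$ is bounded.** Let $B_i$ be the supremum of $f$ on $(0,2^i]$. Since every $m\in S'$ is at least $2$, equation (5) gives $B_{i+1}\le B_i+d^2\,2^{-i\alpha}$. These increments are summable.

**Step 2: an average of $f$ converges.** Integrate (5) over $(0,X]$ against $dx/x$. This gives
$$\sum_{m\in S'}\pi_m\int_{X/m}^{X}f(x)\,\frac{dx}{x}=\int_0^X\rho(x)\,\frac{dx}{x}.$$
Let $\nu$ be the measure on $[1,\infty)$ with density $y^{-1}\sum_{m\in S',\,m\ge y}\pi_m$. Its total mass is $\mu$. Substituting $x=X/y$ on the left, we get
$$\int_1^\infty f(X/y)\,d\nu(y)\longrightarrow A\qquad(X\to\infty). \tag{6}$$

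**Step 3: the maximum principle.** Let $\lambda$ be either the upper or the lower limit of $f$ at infinity. It suffices to show that $\lambda\mu=A$.

Choose $x_j\to\infty$ with $f(x_j)\to\lambda$. Passing to a diagonal subsequence, we may assume that $f(x_j/m)$ has a limit $\lambda_m$ for every $m\in S'$. By (5) and dominated convergence, $\lambda=\sum_m\pi_m\lambda_m$. The $\lambda_m$ all lie on the same side of $\lambda$, and the weights are positive with sum $1$. Hence
$$f(x_j/m)\to\lambda\qquad\text{for every }m\in S'. \tag{7}$$

**Step 4: filling the gaps of $S'$.** Fix $\theta>1$ and two distinct primes $p,q\in Q$. Since $\log q/\log p$ is irrational, its positive multiples are dense modulo $1$. So for some $L$, the set
$$\{p^iq^\ell:\ i\in\mathbb Z,\ 1\le \ell\le L\}$$
meets every interval $[y,\theta y]$ with $y>0$. Those of its elements that are at least $q^L$ have $i\ge0$, so they belong to $S'$.

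Put $T=\theta q^L$. For each $y\ge T$ we can therefore choose $m,m'\in S'$ with $y/\theta\le m\le y\le m'\le\theta y$. Since $g$ is nondecreasing,
$$\theta^{-\beta}f(x_j/m')\le f(x_j/y)\le\theta^{\beta}f(x_j/m).$$
By (7), for each $y\ge T$ all limit points of the sequence $f(x_j/y)$ lie in $[\theta^{-\beta}\lambda,\ \theta^{\beta}\lambda]$.

Now take $X=x_j/T$ in (6). As $f$ is bounded and $\nu$ is finite, Fatou's lemma applies to both the lower and the upper limit. It gives
$$\theta^{-\beta}\lambda\mu\le A\le\theta^{\beta}\lambda\mu .$$
Letting $\theta\to1$ yields $\lambda\mu=A$. ∎

**Proof of the Theorem.** By (2), $(d-1)\,a(n)=d\,g(n)+O(1)$. Lemma 3 therefore gives
$$\frac{a(n)}{n^{\alpha+1}}\longrightarrow\frac{d\,A}{(d-1)\,\mu}>0.$$
It remains to evaluate this limit. For $c>0$ we have $\int_c^\infty(x-c)\,x^{-\alpha-2}\,dx=c^{-\alpha}/(\alpha(\alpha+1))$. Hence
$$A=(d-1)\,\frac{d-1+\delta d\,(2^{-\alpha}-3^{-\alpha})}{\alpha(\alpha+1)}.$$
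Differentiating the Euler product at $s=\alpha$ gives
$$\mu=d\sum_{q\in Q}\frac{\log q}{q^\alpha-1}.$$
So the limit equals $C$. ∎

## 5. Two by-products

**An exact formula.** Let $h(M)$ be the sum of $(d-1)^\ell$ over all ordered factorizations $M=m_1\cdots m_\ell$ with $\ell\ge0$ and all $m_i\in S'$. In particular $h(1)=1$. Iterating (4), a process that terminates because $g=0$ on $[0,1]$, gives $g(x)=\sum_{M<x}h(M)\,M\,z(x/M)$. By (2),
$$(d-1)\,a_w(n)=e(n)+d\sum_{1\le M<n}h(M)\,M\,z(n/M).$$
When $2\in Q$ and $n\ge1$, this reads
$$a_w(n)=d+d(d-1)\sum_{1\le M<n}h(M)\,(n-M).$$

**All primes.** The definition of $w$ and Sections 2 and 3 do not require $Q$ to be finite. Section 4 needs only that $\alpha$ exists and that $\sum_{m\in S}m^{-s}$ converges for some $s<\alpha$. Both conditions hold when $Q$ is the set of all primes, with $\alpha>1$ defined by $\zeta(\alpha)=d/(d-1)$. So the Theorem holds in this case too, and this value of $\alpha$, which appears in [2] only as an upper bound, is attained.

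If moreover $d=2$, then $h(n)$ is Kalmár's function, the number of ordered factorizations of $n$ into factors greater than $1$, and
$$a_w(n+1)-2a_w(n)+a_w(n-1)=2h(n)\qquad(n\ge2).$$
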